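\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pq}{\mathbf{P}}
\newcommand{\Eq}{\mathbf{E}}
\newcommand{\Vq}{\mathbf{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\begin{document}

\title{Parking functions for typical trees and mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruner and Panholzer computed the average number of parking functions with $m$ drivers over all rooted labelled trees, or all mappings, of size $n$, and found a phase change at $m=\frac n2$. We describe this phase change for a typical tree or mapping and show that it is of a different kind. Let $p$ be the probability that $m=(\frac12+\delta)n$ random drivers can all park in a given tree or mapping. If the latter is chosen uniformly at random, then $-\log p$ is of order $\log^3\min(n,1/|\delta|)$ for $\delta\le0$, with an additional term $n\delta^3\log^2(1/\delta)$ for $\delta>0$. This holds in probability, uniformly for $\frac n4\le m\le n$. In particular, at $m=\frac n2$ the typical value of $p$ is $\exp(-\Theta(\log^3n))$, whereas its average is of order $n^{-1/6}$. The logarithms come from a differential inequality for the overlap of two parking procedures on the same tree.
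\end{abstract}

\maketitle

\section{Introduction}

Parking functions go back to the analysis of hashing with linear probing by Konheim and Weiss \cite{KW}. In the usual picture, $m$ drivers enter a one-way street with $n$ parking spaces one after the other, and each takes the first free space at or after a preferred one. Bruner and Panholzer \cite{BP} replaced the street by a graph $G$ on $[n]=\{1,\dots,n\}$ that is either a rooted tree, with edges directed towards the root, or the functional digraph of a mapping $[n]\to[n]$. A driver now starts at a preferred node and follows the edges up to the first free node. A sequence of preferences in $[n]^m$ is a \emph{parking function} for $G$ if every driver finds such a node. We write $S(G,m)$ for the number of these sequences and
\[
 p(G,m)=\frac{S(G,m)}{n^m}
\]
for the probability that $m$ drivers with independent uniform preferences can all park.

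The main results of \cite{BP} concern the average $\bar p_{n,m}$ of $p(G,m)$, which is the same for trees and for mappings. Put $\frac mn=\frac12+\delta$. For fixed $\delta$ and $n\to\infty$, the asymptotic formul{\ae} of \cite{BP} give
\begin{equation}\label{eq:average}
 -\log\bar p_{n,m}=
 \begin{cases}
  \frac12\log\frac1{|\delta|}+O(1), & \text{for $\delta<0$},\\[2pt]
  \frac16\log n+O(1), & \text{for $\delta=0$},\\[2pt]
  \big(\frac43\delta^3+O(\delta^5)+o(1)\big)\,n, & \text{for $\delta>0$}.
 \end{cases}
\end{equation}

Much has been learnt about this phase change since. Goldschmidt and Przykucki \cite{GP} explained it by a random walk along a path of the tree. Curien and H\'enard \cite{CH} located it for general critical Galton--Watson trees, Contat \cite{Co} proved that it is sharp, and Panholzer \cite{Pa} extended the enumeration to further tree families. Contat and Curien described the critical window through a coupling with a frozen random graph process \cite{CC1}, and obtained scaling limits for fully parked trees \cite{CC2}.

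In these works the probability that all drivers park is averaged over the tree. They leave open how many parking functions a single tree has. This was asked in two forms at the end of \cite{BP}: Problem~1 there calls for a description of $S(G,m)$ for a given $G$, and Problem~7 for information on its distribution for a random tree (with $m=n$). To our knowledge, it has not been known whether \eqref{eq:average} is representative of a typical tree, even in order of magnitude.

We show that it is not, and we determine the correct order throughout the phase change. Let $G_n$ be a uniformly random rooted labelled tree, or a uniformly random mapping, of size $n$. Our main result, Theorem~\ref{thm:main}, states that $-\log p(G_n,m)$ is in probability of the exact order
\begin{equation}\label{eq:Lambda}
 \Lambda_{n,m}=
 \begin{cases}
  \log^3\min\big(n,\frac1{|\delta|}\big), & \text{for $\delta\le0$},\\[4pt]
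  \log^3\min\big(n,\frac1{\delta}\big)+n\delta^3\log^2\frac1\delta, & \text{for $\delta>0$},
 \end{cases}
\end{equation}
uniformly for $\frac n4\le m\le n$. All three lines of \eqref{eq:average} thus change. At the critical point the power $n^{-1/6}$ becomes $\exp(-\Theta(\log^3n))$, so almost all of the parking functions counted in \cite{BP} belong to a vanishing proportion of the trees. Above the critical point, the ratio of the typical to the average exponential rate tends to infinity as $\delta\downarrow0$.

The mechanism is the following. At load $\frac12$, a random tree with $L^6$ nodes has height about $L^3$ and rejects about $L^2$ drivers. Once the tree is fixed, the number of rejected drivers fluctuates only by about $L^2/\log L$. Changing it by a constant factor is therefore a deviation of $\log L$ standard deviations, and has probability $\exp(-\Theta(\log^2L))$. For all drivers to park, such a deviation is needed on a positive proportion of the roughly $\log n$ scales around the root.

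In Section~\ref{sec:basic} we collect basic properties of the parking procedure. The decomposition along a path and the functional equation used there follow \cite{GP}, and the lower tail bound adapts the proof of Janson's inequality \cite{Ja}. Section~\ref{sec:overlap} contains the central estimate. We express the variance on a fixed tree through the overlap of two correlated parking procedures, as is customary in the study of superconcentration \cite{Ch,BO}. The overlap is computed from a planar random walk, which is a two-copy version of the walk used in \cite{CH}. We show that it satisfies a differential inequality whose solution has the factor $\log^{-2}L$. Section~\ref{sec:critical} combines the scales in the critical case, and Section~\ref{sec:general} treats general $m$. Section~\ref{sec:conclusion} lists questions that remain open.

\section{Basic properties of the parking procedure}\label{sec:basic}

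We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if also $b\lesssim a$. The positive constants $c,C$ may change from line to line. A family of random variables is $O_{\PP}(a)$ if it is tight after division by $a$. Falling factorials are denoted by $\ff xk$.

Unless stated otherwise, the numbers $A_v$ of drivers preferring the nodes $v$ are independent Poisson variables with mean $\rho=\frac12+\delta\in[\frac14,1]$. The bold symbols $\Pq$, $\Eq$, $\Vq$ refer to the drivers only, all graphs being fixed. We call
\[
 \Psi(G)=-\log\Pq(\text{all drivers park in $G$})
\]
the \emph{cost} of $G$. It increases with $\rho$ and is at most $|G|$. The order of the drivers is irrelevant, and in a tree $T$ the number $X_v$ of drivers visiting $v$ satisfies
\begin{equation}\label{eq:rec}
 X_v=A_v+\sum_{u\text{ child of }v}(X_u-1)^+ .
\end{equation}
We write $X$ for the value at the root, $P_T$ for its law given $T$, and $Y=(X-1)^+$ for the number of unsuccessful drivers.

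We shall often use Harris' inequality: increasing functions of independent variables are positively correlated. We also use the relative entropy $\Ent(Q|P)=\sum_xQ(x)\log\frac{Q(x)}{P(x)}$. It is convex, is additive over products, and does not increase under maps. Applying the last property to the indicator of an event $E$ gives
\begin{equation}\label{eq:entropy}
 Q(E)\ge\tfrac12\quad\Longrightarrow\quad-\log P(E)\le2\Ent(Q|P)+2 .
\end{equation}

\subsection{Adding and removing drivers}

\begin{lemma}\label{lem:remove}
Let $X$ be the total number of visits to the roots of a forest with $N$ nodes. Then $\Pq(X\le b+k)\le(1+N)^k\,\Pq(X\le b)$ for all integers $b,k\ge0$.
\end{lemma}

\begin{proof}
If $X=b+1$, deleting the last driver who reaches a root leaves a configuration with $X=b$. Adding a driver at a given node multiplies the probability of a configuration by at most $\rho\le1$. Hence $\Pq(X=b+1)\le N\,\Pq(X=b)$, and the claim follows by iteration.
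\end{proof}

Call a node $v$ of a tree \emph{pivotal} if all nodes on the path from $v$ to the root, the root itself excluded, are occupied. The set $Z$ of pivotal nodes increases with the arrivals. Every additional driver starting in $Z$ raises $X$ by one, whereas a single additional driver starting outside $Z$ leaves $X$ unchanged.

For $s\in[0,1]$ we run two parking procedures on the same tree. At each node they share a Poisson number of drivers with mean $\rho(1-s)$, and each has a further independent Poisson number of private drivers with mean $\rho s$. We refer to $s$ as the \emph{noise}, write $X',Z'$ for the quantities of the second procedure, and define the \emph{overlap} $O=|Z\cap Z'|$. Differentiating with respect to the three Poisson means at each node gives, for $F$ of polynomial growth,
\begin{equation}\label{eq:interpol}
 \frac{d}{ds}\Eq F(X,X')=-\rho\,\Eq\big[O\cdot\nabla_1\nabla_2F(X,X')\big],
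\end{equation}
where $\nabla_i$ is the forward difference in the $i$-th variable. Indeed, the three terms belonging to a node cancel unless it is pivotal in both procedures. This is an instance of the covariance identity for Poisson processes \cite[Ch.~20]{LP}.

\begin{lemma}\label{lem:tail}
For every tree and every $\theta\ge0$ we have $\log\Eq e^{-\theta(X-\Eq X)}\le\frac12\theta^2\,\Vq X$.
\end{lemma}

\begin{proof}
The two procedures coincide for $s=0$ and are independent for $s=1$. So \eqref{eq:interpol} with $F(x,y)=xy$ gives $\Vq X=\rho\int_0^1\Eq O\,ds$. With $F(x,y)=e^{-\theta x}y$ it gives
\[
 \Eq\big[(\Eq X-X)e^{-\theta X}\big]=(1-e^{-\theta})\,\rho\int_0^1\Eq\big[Oe^{-\theta X}\big]\,ds\le\theta\,\Vq X\cdot\Eq e^{-\theta X},
\]
by Harris' inequality. Thus the derivative of $\log\Eq e^{-\theta(X-\Eq X)}$ is at most $\theta\,\Vq X$.
\end{proof}

The next lemma brings us back to a fixed number of drivers. A leaf is a node without incoming edges.

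\begin{lemma}\label{lem:fixed}
Let $G$ be a tree or mapping of size $n$, let $\frac n4\le m\le n$ and $\rho=\frac mn$. Then $-\log p(G,m)\ge\Psi(G)-\log2$. If $G$ has at least $\frac n4$ leaves, then also $-\log p(G,m)\lesssim1+\Psi(G)$.
\end{lemma}

\begin{proof}
Let $M$ be the total number of drivers. Since $p(G,\cdot)$ is non-increasing,
\[
 \Pq(\text{all park},\,M\ge m)\le p(G,m)\le\frac{\Pq(\text{all park})}{\Pq(M\le m)}\le2e^{-\Psi(G)}.
\]
This proves the first claim. Put $u=\Psi(G)+2$. As $p(G,m)\ge n!/n^n\ge e^{-n}$, we may assume $u\le cn$ for a small constant $c$.

Let $\mathcal G$ be generated by the variables $(A_v-1)^+$ at the leaves and $A_v$ at all other nodes. It determines whether all drivers park. Given $\mathcal G$, the variable $M-\Eq[M|\mathcal G]$ is centred binomial with parameters $b$ and $\frac\rho{1+\rho}$, where $b$ counts the leaves with $A_v\le1$. By the inequalities of Chernoff and Jensen, each of the events $b<\frac n8$ and $\Eq[M|\mathcal G]<m-\sqrt{2un}$ has probability at most $e^{-u}$. With probability at least $\frac12e^{-\Psi(G)}$ all drivers park and neither event occurs. In that case the standard lower bound for binomial tails gives $\Pq(M\ge m\,|\,\mathcal G)\ge e^{-Cu}$.
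\end{proof}

\subsection{Decomposing trees and mappings}

For $0<\lambda\le1$, let $T,B_1,B_2,\dots$ be, under $\PP_\lambda$, independent Galton--Watson trees with Poisson$(\lambda)$ offspring, together with their drivers. Throughout we use the parameters
\[
 \eta=1-\lambda,\qquad L=\eta^{-1/3},\qquad z=\lambda e^{1-\lambda},
\]
and likewise $\eta',L',z'$ for $\lambda'$, and so on. We always assume $L\ge3$, so that $-\log z\asymp\eta^2$. For $\lambda<1$ the size $|T|$ has an exponential moment, mean $L^3$ and variance at most $L^9$. For every finite tree $t$,
\begin{equation}\label{eq:weights}
 \lambda\,\PP_\lambda(T=t)=z^{|t|}\,\PP_1(T=t).
\end{equation}
For $\lambda'\le\lambda$ this has two consequences:
\begin{gather}
 \text{$\PP_\lambda$ and $\PP_{\lambda'}$ can be coupled so that $T$ agrees with probability $\ge1-\eta'$,}\label{eq:couple}\\
 \PP_\lambda(T=t)\lesssim\PP_{\lambda'}(T=t)\quad\text{if $|t|\le L'^{\,6}$}.\label{eq:small}
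\end{gather}

We call the $B_i$ \emph{bushes}. Let $T^{(H)}$ be the tree obtained by attaching the root of $B_{i+1}$ to that of $B_i$ for $1\le i<H$, and let $N_H$ be its size. Because the offspring law is Poisson, decomposing along the path to a distinguished node gives
\begin{equation}\label{eq:spine}
 \EE_\lambda\sum_{v\in T}F(T,v)=\sum_{H\ge1}\lambda^{H-1}\,\EE_\lambda F\big(T^{(H)},\text{root of }B_H\big)\qquad(F\ge0).
\end{equation}
From $\EE_1z^{N_H}=\lambda^H$ we also get
\begin{equation}\label{eq:inverse}
 \lambda^H\,\EE_\lambda\frac1{N_H}\le\EE_1\frac1{N_H}=\int_0^1x^{H-1}(1-x)\,dx\le\frac1{H^2}.
\end{equation}

Let $X_i$ be the value of $X$ for the bush $B_i$ on its own, and put
\[
 U_I=\sum_{i\in I}(X_i-1),\qquad U_h=U_{[h]},\qquad\bar U_h=\Eq U_h,\qquad v_h=\Vq\,U_h .
\]
By \eqref{eq:rec}, the number of unsuccessful drivers in $T^{(H)}$ is $\max_{0\le h\le H}U_h$. If instead the roots of the bushes $B_i$, $i\in I$, are joined into a cycle, then all drivers park if and only if $U_I\le0$.

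Now consider $G_n$. For a tree, delete the edges on the path from the root to a uniformly chosen node, and list the resulting bushes starting at the root. For a mapping, delete the edges on the cycles, and list the bushes cycle by cycle. Let $H_n$ be the number of bushes. In both cases
\begin{equation}\label{eq:constraints}
 \text{all drivers park in $G_n$}\quad\Longleftrightarrow\quad U_I\le0\ \text{ for all $I\in\mathcal I$},
\end{equation}
where $\mathcal I$ consists of the initial segments of $[H_n]$ for a tree, and of the cycles for a mapping.

\begin{lemma}\label{lem:decomp}
The variable $H_n/\sqrt n$ converges in law to a positive variable. Condition on $H_n=H$, where $K^{-1}\le H/\sqrt n\le K$ and $n$ is large. Then any given collection of at most $\frac23H$ bushes has a density bounded by a constant $C(K)$ with respect to independent bushes of law $\PP_1$. For a mapping, the cycle lengths are those of a uniform permutation of $[H]$, and are independent of the bushes.
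\end{lemma}

\begin{proof}
We use the following classical facts, see \cite{Jo,Pi}. A tree with a distinguished node is a rooted forest with a linear order of its roots, and a mapping is a rooted forest with a permutation of its roots. In both cases $H_n/\sqrt n$ has a Rayleigh limit. Given $H_n=H$, the unlabelled bushes have law $\PP_1(\,\cdot\,|\,N_H=n)$, and $\PP_1(N_k=j)=\frac kj\,e^{-j}j^{j-k}/(j-k)!$. Stirling's formula gives $\PP_1(N_H=n)\ge c(K)/n$ and $\sup_j\PP_1(N_k=j)\lesssim k^{-2}$. If $k\ge H/3$ bushes are left out, the density of the others is at most the quotient of the last two probabilities.
\end{proof}

\subsection{Generating function and moments}

For $\lambda<1$ put $\mu=1-\EE_\lambda X$. For $\lambda\le1$ and $\theta\ge0$ put
\[
 g_\lambda(\theta)=\log\big(\lambda\,\EE_\lambda e^{-\theta(X-1)}\big).
\]
Recurrence \eqref{eq:rec} translates into
\begin{equation}\label{eq:gf}
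 \log\EE_\lambda u^X=\rho(u-1)+\lambda(\EE_\lambda u^Y-1).
\end{equation}
Let $\lambda<1$. Taking means and using $Y=X-1+\mathbf 1_{\{X=0\}}$, we find $\lambda\PP_\lambda(X=0)=1-\rho-\eta\mu$. With $u=e^{-\theta}$ and $g=g_\lambda(\theta)$, equation \eqref{eq:gf} then becomes
\begin{equation}\label{eq:kernel}
 e^g-1-g=-\log z+\sinh\theta-\theta-2\delta(\cosh\theta-1)-\eta\mu\,(e^\theta-1).
\end{equation}
The left-hand side is non-negative. It vanishes for some $\theta>0$, since $g_\lambda(0)<0$ and $g_\lambda(\theta)\to\infty$. Hence
\begin{equation}\label{eq:mu}
 \eta\mu=\min_{\theta>0}\frac{-\log z+\sinh\theta-\theta-2\delta(\cosh\theta-1)}{e^\theta-1}.
\end{equation}

Next let $x=\EE_\lambda X$ and $y_k=\EE_\lambda\ff Yk$. By \eqref{eq:gf} the factorial cumulants of $X$ are $x=\rho+\lambda y_1$ and $\lambda y_2,\lambda y_3,\dots$ Comparing with $\ff Xk=\ff Yk+k\ff Y{k-1}$ for $k=2,3,4$ gives
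\begin{align}
 \eta\,\EE_\lambda\ff X2&=\mu^2+2\delta,\label{eq:m2}\\
 \eta y_3+3(1-\lambda x)y_2&=x^3,\label{eq:m3}\\
 \eta y_4+4(1-\lambda x)y_3&=x^4+6\lambda x^2y_2+3\lambda^2y_2^2.\label{eq:m4}
\end{align}

\begin{lemma}\label{lem:moments}
There are constants $c_0,\delta_0>0$ such that the following holds.
\begin{enumerate}
\item[$(a)$] If $\lambda<1$ and $|\delta|\le2c_0L^{-2}$, then
\[
 \mu\asymp L^{-1},\quad\EE_\lambda X^2\asymp L,\quad\EE_\lambda X^3\lesssim L^3,\quad\EE_\lambda X^4\lesssim L^5,
\]
and $\PP_\lambda(X>r)\lesssim r^{-3/2}$ for all $r>0$.
\item[$(b)$] If $\lambda<1$ and $\delta<0$, then $\mu\ge|\delta|^{1/2}$ and $\EE_\lambda X^2\lesssim|\delta|^{-1/2}$.
\item[$(c)$] If $\delta=0$, then $\EE_1X=1$, and under $\PP_1$ the variable $h^{-2/3}U_h$ converges in law to a non-degenerate stable law of index $\frac32$.
\item[$(d)$] If $0<\delta\le\delta_0$ and $0<\theta\le\delta/4$, then $g_1(\theta)\le-\delta\sqrt\theta$.
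\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ We have $|\delta|\theta^2\le2c_0(\eta^2+\theta^3)$. So for small $c_0$ the quotient in \eqref{eq:mu} is of order $(\eta^2+\theta^3)/\theta$ for $\theta\le1$, and is bounded away from zero for $\theta\ge1$. Thus $\mu\asymp L^{-1}$, with constants that do not deteriorate as $c_0$ decreases. After decreasing $c_0$ we have $\mu^2+2\delta\asymp L^{-2}$, and \eqref{eq:m2}--\eqref{eq:m4} give the moment bounds. The tail bound is Chebyshev's inequality for $r\ge L^2$. For $9\le r<L^2$ apply \eqref{eq:couple} with $L'=\sqrt r$ first.

$(b)$ By \eqref{eq:mu} we have $\mu>0$. Now \eqref{eq:m2} gives $\mu^2\ge2|\delta|$, and \eqref{eq:m3} gives $y_2\le1/(3\mu)$.

$(c)$ By \eqref{eq:weights} and $(a)$, $\EE_1X=\lim_{\lambda\uparrow1}\lambda\EE_\lambda X=1$, so $g_1\ge0$. Letting $\lambda\uparrow1$ in \eqref{eq:kernel} shows that $g_1(\theta)\sim\theta^{3/2}/\sqrt3$ as $\theta\downarrow0$. Hence the Laplace transform of $h^{-2/3}U_h$ converges to $\exp(\theta^{3/2}/\sqrt3)$ for all $\theta\ge0$.

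$(d)$ Choosing $\theta=3\delta$ in \eqref{eq:mu} gives $\limsup_{\lambda\uparrow1}\eta\mu\le-\delta^2$ for small $\delta$. So \eqref{eq:kernel} yields $e^{g_1}-1-g_1\ge\frac12\delta^2\theta$ on $(0,\delta/4]$. As $g_1$ is convex with $g_1(0)=0$, this forces $g_1$ to be negative near $0$, and then on the whole interval. Finally, $e^g-1-g\le\frac12g^2$ for $g<0$.
\end{proof}

We call a finite $L\ge3$ \emph{admissible} for $\delta$ if $|\delta|\le2c_0L^{-2}$. For fixed $\delta$ the admissible values form an interval. We may assume $\delta_0\le c_0/9$.

\section{Two parking procedures on the same tree}\label{sec:overlap}

In this section every tree carries two parking procedures with noise $s$. We put
\[
 D=X-X',\qquad V(s)=\tfrac12\EE_\lambda D^2 .
\]
By \eqref{eq:interpol},
\begin{equation}\label{eq:V}
 V(0)=0,\qquad V'(s)=\rho\,\EE_\lambda O,\qquad V(1)=\EE_\lambda\Vq X .
\end{equation}
The total variance of $X$ is of order $L$. We shall see that the drivers account for only a fraction of order $\log^{-2}L$ of it.

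\begin{prop}\label{prop:variance}
Let $L$ be admissible. Then
\[
 \EE_\lambda\Vq X\asymp\frac L{\log^2L},\qquad\text{and}\qquad\EE_\lambda O\gtrsim L\quad\text{for $s=\frac1{\log^2L}$}.
\]
\end{prop}

The proof is given in the next two subsections, where $L$ is always admissible.

\subsection{A random walk in the quadrant}

Let $W_h=1+U_h$ and $W_h'=1+U_h'$ be the walks belonging to the two procedures, and put
\[
 \Delta_h=W_h-W_h',\qquad\sigma=\inf\{h:\min(W_h,W_h')=0\},\qquad k=\EE_\lambda\sigma .
\]
Both coordinates have steps at least $-1$ and drift $-\mu$. By Wald's identities, a single coordinate started at $a$ hits $0$ at a time with mean $a/\mu$ and variance at most $a\,\EE_\lambda X^2/\mu^3$.

Consider a node $v$ at depth $h$, and number the $h+1$ bushes along its path starting from $v$. By \eqref{eq:rec}, the $i$-th node of the path is visited by $W_i$ drivers as long as $W_1,\dots,W_{i-1}\ge1$. Hence $v\in Z\cap Z'$ if and only if $\sigma>h$, and \eqref{eq:spine} gives
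\begin{equation}\label{eq:O}
 \EE_\lambda O=\sum_{h\ge0}\lambda^h\,\PP_\lambda(\sigma>h).
\end{equation}

\begin{lemma}\label{lem:walk}
Put $J=\EE_\lambda\sum_{h<\sigma}W_h$. Then $1\le k\lesssim L$ and
\begin{gather*}
 J\lesssim kL^2,\qquad\EE_\lambda\sigma^2\lesssim kL^3,\qquad\EE_\lambda O\asymp k,\\
 \EE_\lambda O^2\lesssim k^2L^3,\qquad\EE_\lambda D^4\lesssim V^2L^3+V .
\end{gather*}
\end{lemma}

\begin{proof}
We have $k\le1/\mu\lesssim L$. The product $W_hW_h'$ is non-negative up to time $\sigma$, and its conditional expected increment is $-\mu(W_h+W_h')+\EE_\lambda(X-1)(X'-1)$. Optional stopping and symmetry give $2\mu J\le1+CLk$, which bounds $J$. By the Markov property,
\[
 \EE_\lambda\sigma^2\le2\,\EE_\lambda\sum_{h<\sigma}(\sigma-h)\le2J/\mu\lesssim kL^3 .
\]
Consequently $\EE_\lambda\min(\sigma,CL^3)\ge k/2$ for large $C$, and \eqref{eq:O} shows that $\EE_\lambda O\asymp k$.

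Let $O_i$ be the overlap within the bush $B_i$. A node that is pivotal in the whole tree is pivotal in its bush. Thus \eqref{eq:spine} and the Markov property at time $i$ give
\begin{align*}
 \EE_\lambda O^2&\le\EE_\lambda\sum_{h<\sigma}\sum_{i=1}^{h+1}O_i=\EE_\lambda\sum_{i=1}^\sigma(\sigma-i+1)\,O_i\\
 &\lesssim L\,\EE_\lambda\sum_{i=1}^\sigma(W_{i-1}+X_i)\,O_i=L\big(J\,\EE_\lambda O+k\,\EE_\lambda[OX]\big).
\end{align*}
Again by \eqref{eq:spine}, $\EE_\lambda[OX]\le\sum_h\EE_\lambda[W_{h+1};\sigma>h]\le J$. Hence $\EE_\lambda O^2\lesssim LkJ\lesssim k^2L^3$.

Finally let $M(s)=\EE_\lambda D^4$. By \eqref{eq:interpol}, the Cauchy--Schwarz inequality and $V'\asymp k$,
\[
 0\le M'=\rho\,\EE_\lambda\big[O(12D^2+2)\big]\lesssim V'\,\big(L^{3/2}\sqrt M+1\big).
\]
Integration gives $M\lesssim V(L^{3/2}\sqrt M+1)$, and the last claim follows.
\end{proof}

\subsection{A differential inequality}

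Up to constant factors, $k/L$ can be replaced by a quantity that is exactly monotone in $L$. For fixed $\delta$ we define
\begin{equation}\label{eq:q}
 q(L,s)=1-\tfrac12\,\EE_1\big[z^{N_\sigma}|\Delta_\sigma|;\,\sigma<\infty\big].
\end{equation}

\begin{lemma}\label{lem:ode}
We have $q\asymp k/L$ and
\[
 0\le-\frac{\partial q}{\partial\log L}\lesssim q\,\sqrt{V/L}.
\]
If $L$ exceeds a suitable absolute constant and $VL^3\ge1$, then $\lesssim$ can be replaced by $\asymp$.
\end{lemma}

\begin{proof}
At time $\sigma$ one coordinate is zero, so $|\Delta_\sigma|=W_\sigma+W_\sigma'$. By \eqref{eq:weights}, symmetry and telescoping,
\[
 q=1-\EE_\lambda[\lambda^\sigma W_\sigma]=\sum_{h\ge0}\lambda^h\,\EE_\lambda[\eta W_h+\lambda\mu;\,\sigma>h].
\]
This lies between $\lambda\mu\,\EE_\lambda O$ and $\eta J+\mu k$, whence $q\asymp k/L$. The expectation in \eqref{eq:q} is a power series in $z$ with non-negative coefficients, and $d\log z/d\log L=3\eta^2/\lambda$. Therefore
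\begin{equation}\label{eq:dq}
 -\frac{\partial q}{\partial\log L}\asymp L^{-6}\,\EE_\lambda\big[\lambda^\sigma N_\sigma|\Delta_\sigma|\big].
\end{equation}
Wald's identities give $\EE_\lambda\Delta_\sigma^2=2Vk$ and $\EE_\lambda N_\sigma^2\le2kL^9+2L^6\,\EE_\lambda\sigma^2\lesssim kL^9$. The upper bound follows from the Cauchy--Schwarz inequality.

We prove the lower bound in three steps.

\emph{Step 1: large bushes.} By Lemma~\ref{lem:moments}$(a)$ and \eqref{eq:small}, if $\epsilon\le1$ and $\epsilon L\ge3$, then
\[
 \EE_\lambda[X^2;\,X\le\epsilon^2L^2]+\EE_\lambda[X^2;\,|T|\le\epsilon^6L^6]\lesssim\epsilon L .
\]
Fix $\epsilon$ so small that the left-hand side is at most $\frac12\EE_\lambda X^2$. Since $\EE_\lambda X^4\lesssim L^5$, the Cauchy--Schwarz inequality gives $\PP_\lambda(X>\epsilon^2L^2,\,|T|>\epsilon^6L^6)\gtrsim L^{-3}$. Call a bush \emph{large} if its size exceeds $\epsilon^6L^6$ and both $X$ and $X'$ exceed $\epsilon^2L^2$. Harris' inequality given $T$, followed by Cauchy--Schwarz and Markov's inequality, yields
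\[
 \PP_\lambda(T\text{ is large})\ge\frac{\PP_\lambda(X>\epsilon^2L^2,\,|T|>\epsilon^6L^6)^2}{\PP_\lambda(|T|>\epsilon^6L^6)}\gtrsim L^{-3}.
\]

\emph{Step 2: meeting a large bush in time.} Let $\tau$ be the index of the first large bush, and put $\pi=\PP_\lambda(\tau\le\sigma)$. Then $\pi=\PP_\lambda(T\text{ is large})\,\EE_\lambda\min(\sigma,\tau)$, so
\[
 k\le\EE_\lambda\min(\sigma,\tau)+\EE_\lambda[\sigma;\tau\le\sigma]\lesssim L^3\pi+(kL^3\pi)^{1/2}.
\]
Hence $\pi\gtrsim k/L^3$. On $\{\tau\le\sigma\}$ we have $N_\sigma\gtrsim L^6$ and $\min(W_\tau,W_\tau')\gtrsim L^2$.

\emph{Step 3: the walks separate.} Start the walk at a point with smaller coordinate $a\gtrsim L^2$ and arbitrary difference $\Delta_0$. Write $\hat\EE$ for the expectation, and put $u=aL\gtrsim L^3$. The hitting time of the smaller coordinate gives $\hat\EE\sigma^2\lesssim a^2L^2+aL^4\lesssim u^2$. During $cu$ steps each coordinate has drift $O(ca)$ and variance $O(ca^2)$. For small $c$, Kolmogorov's maximal inequality thus gives $\hat\EE\sigma\gtrsim u$. By Wald's identity, Rosenthal's inequality for martingales \cite[Theorem~2.12]{HH} and Lemma~\ref{lem:walk},
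\begin{align*}
 \hat\EE\Delta_\sigma^2&=\Delta_0^2+2V\hat\EE\sigma\gtrsim\Delta_0^2+Vu,\\
 \hat\EE\Delta_\sigma^4&\lesssim\Delta_0^4+V^2\hat\EE\sigma^2+\hat\EE\sigma\cdot\EE_\lambda D^4\lesssim\Delta_0^4+V^2u^2 .
\end{align*}
The last step uses $VL^3\ge1$. By the Paley--Zygmund inequality, $|\Delta_\sigma|\gtrsim\sqrt{VL^3}$ with probability bounded away from zero.

Steps 2 and 3 give an event of probability at least $ck/L^3$ on which $N_\sigma|\Delta_\sigma|\gtrsim L^6\sqrt{VL^3}$. Since $\PP_\lambda(\sigma>CL^3)\lesssim C^{-2}k/L^3$, we may in addition require $\sigma\le CL^3$, and then $\lambda^\sigma\gtrsim1$. Inserting this into \eqref{eq:dq} gives the lower bound $kL^{-3}\sqrt{VL^3}\asymp q\sqrt{V/L}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
Put $w(L,s)=\int_0^sq(L,r)\,dr$ and $w(L)=w(L,1)$. By \eqref{eq:V} and the two preceding lemmas, $V(s)\asymp Lw(L,s)$ and $L^{-1}\lesssim q\le1$. In particular both claims hold for bounded $L$. For large $L$, the condition $VL^3\ge1$ holds for all $s$ with $w(L,s)\ge\frac12w(L)$. Since $q\sqrt w=\frac23\partial_s(w^{3/2})$, integrating Lemma~\ref{lem:ode} over $s$ gives
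\[
 -\frac{dw(L)}{d\log L}\asymp w(L)^{3/2}.
\]
Thus $w(L)^{-1/2}\asymp\log L$, which is the first claim. For the second, fix $s$ and use $w(L,s)\le s$ in Lemma~\ref{lem:ode}. This gives $-\partial\log q/\partial\log L\lesssim\sqrt s$, and so $q(L,s)\gtrsim\exp(-C\sqrt s\log L)$.
\end{proof}

\subsection{Two consequences}

The first consequence will bound the cost from below. Recall that $\bar U_h$ and $v_h$ are functions of the bushes alone.

\begin{coroll}\label{cor:sums}
The following holds under $\PP_1$.
\begin{enumerate}
\item[$(a)$] As $h\to\infty$, uniformly for $-h^{-4}\le\delta\le0$, we have $v_h=O_{\PP}(h^{4/3}/\log^2h)$, and $h^{-2/3}\bar U_h$ converges to the stable law of Lemma~\ref{lem:moments}$(c)$.
\item[$(b)$] For every $\epsilon>0$ there is a $C$ such that, if $0<\delta\le\delta_0$ and $\delta^3h^2\ge C$, then with probability at least $1-\epsilon$
\[
 v_h\le\frac{C\delta h^2}{\log^2(1/\delta)}\qquad\text{and}\qquad\bar U_h\ge\frac{\delta^2h^2}C .
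\]
\end{enumerate}
\end{coroll}

\begin{proof}
By \eqref{eq:couple}, outside an event of probability $\epsilon$ we may replace the $h$ bushes by bushes of law $\PP_\lambda$ with $\eta=\epsilon/h$. Then $v_h$ has mean $h\,\EE_\lambda\Vq X$.

$(a)$ The bound on $v_h$ now follows from Proposition~\ref{prop:variance}. By Chebyshev's inequality it implies that $h^{-2/3}(U_h-\bar U_h)\to0$ in probability. Lemma~\ref{lem:moments}$(a)$ with $L'=h^{3/2}$ gives $\EE_1X\ge\lambda'\EE_{\lambda'}X\ge1-Ch^{-3/2}$. So raising $\delta$ to $0$ increases $U_h$ by a variable of mean $O(h^{-1/2})$, and Lemma~\ref{lem:moments}$(c)$ applies.

$(b)$ Formula \eqref{eq:O} holds for all $\lambda<1$, admissible or not. Together with \eqref{eq:weights} it shows that $\eta\,\EE_\lambda O=1-\EE_1[z^{N_\sigma};\sigma<\infty]$ is non-increasing in $\lambda$. By \eqref{eq:V}, so is $\eta\,\EE_\lambda\Vq X$. Comparing with the admissible scale $(c_0/\delta)^{1/2}$ gives $\eta\,\EE_\lambda\Vq X\lesssim\delta/\log^2(1/\delta)$, and this bounds $v_h$. Next, Lemma~\ref{lem:moments}$(d)$ with $\theta=A^2/(\delta h)^2$ gives
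\[
 \PP_1(U_h\le\delta^2h^2/A^2)\le e^{1+hg_1(\theta)}\le e^{1-A}\qquad\text{if $\delta^3h^2\ge4A^2$}.
\]
Choose $A$ large. The difference $U_h-\bar U_h=O_{\PP}(\delta^{1/2}h)$ is negligible against $\delta^2h^2/A^2$ once $\delta^3h^2$ is large enough.
\end{proof}

The second consequence will bound the cost from above. It lowers $X$ at a small price in entropy, by suppressing drivers only at nodes that are likely to be pivotal.

\begin{lemma}\label{lem:thin}
Let $3\le L'\le L<\infty$ and $|\delta|\le c_0L^{-2}$. For every tree $T$ there is a law $P_T^{L'}$ on the non-negative integers, stochastically smaller than $P_T$, such that the difference $\gamma_T$ of the two means and the entropy $e_T=\Ent(P_T^{L'}|P_T)$ satisfy
\[
 \EE_\lambda\gamma_T\gtrsim\frac1{L'},\qquad\EE_\lambda e_T\lesssim\frac{\log^2L'}{L'^{\,3}},\qquad\EE_\lambda e_T^2\lesssim\frac{\log^4L'}{L'^{\,3}} .
\]
\end{lemma}

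\begin{proof}
It suffices to treat $L'=L$. In general one mixes the law constructed for $\lambda'$ with $P_T$, giving it weight $(z'/z)^{|T|}$, and uses \eqref{eq:weights} and convexity.

Put $\zeta=c_0L^{-2}$ and $s=\log^{-2}L$. Run two procedures with noise $s$ at density $\rho-\zeta$, for which $L$ is admissible, and let $Z,Z'$ be their pivotal sets. Adding to the first procedure an independent Poisson$(\zeta)$ number of extra drivers at each node produces the law $P_T$. Let $P_T^L$ be the law obtained when the extra drivers at the nodes of $Z'$ are omitted.

Each omitted driver at a node of $Z\cap Z'$ lowers $X$ by one. Hence $\gamma_T\ge\zeta\,\Eq O$, and $\EE_\lambda\gamma_T\gtrsim\zeta L$ by Proposition~\ref{prop:variance}.

To bound the entropy, condition on the shared drivers and on the private drivers of the second procedure. They determine $Z'$. The remaining drivers are independent Poisson variables, and the omission changes their mean from $\alpha+\zeta$ to $\alpha=(\rho-\zeta)s$ at the nodes of $Z'$. Each such node contributes the entropy $\zeta-\alpha\log(1+\zeta/\alpha)\le\zeta^2/(2\alpha)$. Therefore $e_T\lesssim L^{-4}\log^2L\cdot\Eq|Z'|$. Lemma~\ref{lem:walk} with noise $0$ gives $\EE_\lambda|Z'|\lesssim L$ and $\EE_\lambda|Z'|^2\lesssim L^5$, which completes the proof.
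\end{proof}

\section{Typical number of parking functions: the critical case}\label{sec:critical}

We now consider independent bushes at a density close to $\frac12$. We show that a path of $H$ bushes has a cost of order $\log^3H$, whereas the relevant order for a single cycle of length $H$ is $\log^2H$.

\subsection{Lower bound for the cost}

By Lemma~\ref{lem:tail}, for all $\theta_j\ge0$ and indices $h_j$ depending only on the bushes,
\begin{equation}\label{eq:chernoff}
 -\log\Pq(U_{h_j}\le0\text{ for all }j)\ge\sum_j\theta_j\bar U_{h_j}-\frac12\sum_{i,j}\theta_i\theta_j\,v_{\min(h_i,h_j)}.
\end{equation}
Indeed, the probability is at most $\Eq\exp(-\sum_j\theta_jU_{h_j})$, and this expectation factorizes over the bushes. In particular
\begin{equation}\label{eq:single}
 -\log\Pq(U_h\le0)\ge\frac{(\bar U_h^+)^2}{2v_h}.
\end{equation}

\begin{prop}\label{prop:lower}
Let $\delta\ge-H^{-4}$.
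\begin{enumerate}
\item[$(a)$] There is a $c>0$ such that $\PP_1\big(-\log\Pq(U_H\le0)\ge c\log^2H\big)\ge c$ for large $H$.
\item[$(b)$] For every $\epsilon>0$ there is a $c>0$ such that $\PP_1\big(\Psi(T^{(H)})\ge c\log^3H\big)\ge1-\epsilon$ for large $H$.
\end{enumerate}
\end{prop}

\begin{proof}
By monotonicity we may take $\delta=-H^{-4}$. A stable law of index $\frac32$ is unbounded from above, so $(a)$ follows from \eqref{eq:single} and Corollary~\ref{cor:sums}$(a)$.

For $(b)$ put $\ell=\log H$, fix an integer $K\ge2$, and consider the scales $h_j=K^j$ in $[\sqrt H,H]$. Their number $r$ is of order $\ell/\log K$. Call $j$ \emph{good} if
\[
 \bar U_{h_j}\ge h_j^{2/3}\qquad\text{and}\qquad v_{h_j}\le Kh_j^{4/3}/\ell^2 .
\]
The events $\bar U_{h_j}-\bar U_{h_{j-1}}\ge2h_j^{2/3}$ are independent. By Corollary~\ref{cor:sums}$(a)$, for large $H$ each has probability at least $3c_1$, where $c_1>0$ does not depend on $K$. So at least $2c_1r$ of them occur, with probability tending to one. By the same corollary we can fix $K$ so that, for large $H$,
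\[
 \PP_1\big(\bar U_{h_{j-1}}<-h_j^{2/3}\ \text{ or }\ v_{h_j}>Kh_j^{4/3}/\ell^2\big)\le\tfrac12c_1\epsilon .
\]
By Markov's inequality, the number $r'$ of good indices is then at least $c_1r$ with probability at least $1-\epsilon$.

Apply \eqref{eq:chernoff} to the good indices, with $\theta_j=\ell^2h_j^{-2/3}/(5K)$. Since $\sum_{i\in\mathbb Z}K^{-2|i|/3}\le5$, we obtain
\[
 \Psi(T^{(H)})\ge\frac{r'\ell^2}{5K}-\frac12\cdot\frac{5r'\ell^2}{25K}=\frac{r'\ell^2}{10K}.\qedhere
\]
\end{proof}

\subsection{Upper bound for the cost}

\begin{prop}\label{prop:upper}
Let $3\le L<\infty$, $|\delta|\le c_0L^{-2}$ and $H\le L^3$. Then
\begin{align*}
 \EE_\lambda\big[-\log\Pq(U_H\le0);\,N_H\le L^7\big]&\lesssim\log^2L,\\
 \EE_\lambda\big[\Psi(T^{(H)});\,N_H\le L^7\big]&\lesssim\log^3L .
\end{align*}
\end{prop}

We cut the path into blocks of doubling length, and use Lemma~\ref{lem:thin} to make room in each block for the drivers coming from the next. This alone would be too expensive, because of rare and very large bushes. The overflow of such a bush has to be reduced inside the bush, by the same method. This leads to a recursive inequality, which we now set up.

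Put $\ell=\log(2+2L^7)$. For the rest of this section we redefine $X=0$ for trees with more than $L^7$ nodes, and for these trees we let $P_T$ and $P_T^{L'}$ be the point mass at $0$. This does not affect the statement of the proposition. It preserves all upper bounds on moments, tails and entropies. In particular, the mean of $P_T^{L'}$, averaged over $T$, is at most $1-c_2/L'$ for a constant $c_2>0$. For integers $h\ge1$ define
\[
 \Phi_h(T)=-\log\Eq\exp\big(-\ell^2h^{-8/3}X^4\big),\qquad\psi=1+\sup_{h\ge1}\frac h{\ell^2}\,\EE_\lambda\Phi_h(T).
\]
Thus $\Phi_h$ measures the cost of keeping $X$ below about $h^{2/3}$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
 \Phi_h(T)\le\ell^2h^{-8/3}\,\Eq X^4,
\end{equation}
so $\psi$ is finite. For a block of $h$ bushes and $r\ge0$ put
\[
 M=\max_{0\le i\le h}U_i,\qquad\Gamma(r)=\min_{\kappa\in\{0,1,2,\dots\}}\big(\ell\kappa-\log\Pq(U_h\le\kappa-r)\big).
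\]
The latter is the cost of making room for $r$ drivers, if $\kappa$ drivers may be removed at the price $\ell$ each.

\begin{lemma}\label{lem:block}
There is an integer $b\ge0$, depending on the bushes of the block, such that for all $r\ge0$
\begin{gather*}
 \EE_\lambda b^4\lesssim\psi h^{8/3},\qquad\EE_\lambda\big[-\log\Pq(M\le b)\big]\lesssim\psi\ell^2,\\
 \EE_\lambda\Gamma(r)\lesssim\ell^2\big(\psi+\eta h+r^3/h^2\big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $Q_T$ be the law with density proportional to $\exp(-\ell^2h^{-8/3}x^4)$ with respect to $P_T$. It is stochastically smaller than $P_T$, and
\[
 \Ent(Q_T|P_T)+\ell^2h^{-8/3}\sum_xx^4Q_T(x)=\Phi_h(T).
\]
So $\mathcal E=\sum_{i\le h}\Ent(Q_{B_i}|P_{B_i})$ has mean at most $\psi\ell^2$, and the averaged fourth moment of $Q_T$ is at most $\psi h^{5/3}$.

Let $\tilde X_1,\dots,\tilde X_h\ge0$ be independent, identically distributed, and stochastically smaller than the average of $Q_T$ over $T$. Splitting at $x=\psi^{2/5}h^{2/3}$ and using the tail bound of Lemma~\ref{lem:moments}$(a)$, we get $\EE\tilde X_1^2\lesssim x^{1/2}+\psi h^{5/3}x^{-2}\lesssim\psi^{1/5}h^{1/3}$. Hence, by Doob's inequality,
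\begin{equation}\label{eq:fourth}
 \EE\max_{j\le h}\Big|\sum_{i\le j}(\tilde X_i-\EE\tilde X_i)\Big|^4\lesssim(h\,\EE\tilde X_1^2)^2+h\,\EE\tilde X_1^4\lesssim\psi h^{8/3}.
\end{equation}
Let $b$ be twice the $L^4$-norm of $M$ under the product of the laws $Q_{B_i}$, rounded up. Under this product $M\le b$ has probability at least $\frac12$, so \eqref{eq:entropy} gives $-\log\Pq(M\le b)\le2\mathcal E+2$. The averaged mean of $Q_T$ is at most one, so \eqref{eq:fourth} bounds $\EE_\lambda b^4$. This proves the first two claims.

Now let $d_0$ be the least number in $\{1,2,4,\dots\}$ with $h^{1/3}/d_0\le L$ and $\frac12c_2d_0h^{2/3}\ge r$. Then
\[
 d_0^3\lesssim1+\eta h+r^3/h^2 .
\]
Consider the powers of two $d$ with $d_0\le d\le\frac13h^{1/3}$, and put $L'=h^{1/3}/d$. Let $Q_T^d$ be the law whose distribution function is the maximum of those of $Q_T$ and $P_T^{L'}$. It is stochastically smaller than both laws, and its mass at each point lies between their masses. As $x\mapsto x\log(x/y)-x+y$ is convex and non-negative, it follows that
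\[
 \Ent(Q_T^d|P_T)\le\Ent(Q_T|P_T)+\Ent(P_T^{L'}|P_T).
\]
By Lemma~\ref{lem:thin}, the sum $\mathcal E_d=\sum_{i\le h}\Ent(P_{B_i}^{L'}|P_{B_i})$ has mean $O(\ell^2d^3)$ and variance $O(\ell^4d^3)$.

Say that $d$ \emph{succeeds} if $U_h\le-r$ has probability at least $\frac12$ under the product of the laws $Q_{B_i}^d$. Under this product, averaged over the bushes, $U_h$ has mean at most $-c_2dh^{2/3}$. So \eqref{eq:fourth} and Markov's inequality give
\[
 \PP_\lambda(d\text{ fails})\lesssim\psi d^{-4}.
\]
If $d_*$ is the first value that succeeds, then $\Gamma(r)\le2\mathcal E+2\mathcal E_{d_*}+2$ by \eqref{eq:entropy}. Centring $\mathcal E_d$ and using the Cauchy--Schwarz inequality, we find
\begin{align*}
 \EE_\lambda[\mathcal E_{d_*};\,d_*\text{ exists}]&\lesssim\ell^2d_0^3+\sum_{d>d_0}\EE_\lambda[\mathcal E_d;\,d/2\text{ fails}]\\
 &\lesssim\ell^2d_0^3+\ell^2\sum_d\big(\psi d^{-1}+\psi^{1/2}d^{-1/2}\big)\lesssim\ell^2(d_0^3+\psi).
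\end{align*}

It remains to consider the event $E$ that no $d$ succeeds. If the range of $d$ is empty, then $h\lesssim d_0^3$. Otherwise $\PP_\lambda(E)\lesssim\psi h^{-4/3}$. In both cases $h\,\PP_\lambda(E)\lesssim d_0^3+\psi$. On $E$ we take $\kappa=\lceil r\rceil+b$, so that $\Gamma(r)\le2\mathcal E+2+\ell(r+b+1)$. Since $x\le h+x^3/h^2$ for all $x\ge0$,
\[
 \EE_\lambda[r+b+1;\,E]\lesssim h\,\PP_\lambda(E)+\frac{r^3+\EE_\lambda b^3}{h^2}\lesssim\psi+\eta h+\frac{r^3}{h^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $h\le L^3$. Divide the sequence $B_1,B_2,\dots$ into consecutive blocks of lengths $h_j=2^jh$, $j\ge0$, so that block $j$ starts at the index $t_j=h_j-h+1$. Let $M_j,b_j,\Gamma_j$ be the quantities of Lemma~\ref{lem:block} for block $j$, let $\Sigma_j$ be the sum of $X_i-1$ over this block, and put
\[
 \xi_j=\ell^2h_j^{-8/3}(b_j+1)^4-\log\Pq(M_j\le b_j)+\Gamma_j(b_{j+1}).
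\]
This variable depends only on the bushes of blocks $j$ and $j+1$. As $b_{j+1}$ is independent of block $j$, Lemma~\ref{lem:block} gives
\begin{equation}\label{eq:xi}
 \EE_\lambda\xi_j\lesssim\ell^2(\psi+\eta h_j).
\end{equation}
We claim that for every $H\ge1$
\begin{equation}\label{eq:blocks}
 \Phi_h(T^{(H)})\le\sum_{j:\,t_j\le H}\xi_j .
\end{equation}
We may assume $N_H\le L^7$, since otherwise the left-hand side vanishes. Let $\kappa_j$ attain the minimum in $\Gamma_j(b_{j+1})$. For all $j$ with $t_j\le H$ impose the decreasing events $M_j\le b_j$ and $\Sigma_j\le\kappa_j-b_{j+1}$. They imply $U_i\le b_0+\sum_j\kappa_j$ for all $i\le H$, because the maximum within block $j\ge1$ is compensated by the sum over block $j-1$. So the root of $T^{(H)}$ is visited by at most $b_0+1+\sum_j\kappa_j$ drivers. By Harris' inequality and Lemma~\ref{lem:remove}, its number $X$ of visits satisfies
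\[
 -\log\Pq(X\le b_0+1)\le\sum_{j:\,t_j\le H}\big(-\log\Pq(M_j\le b_j)+\Gamma_j(b_{j+1})\big),
\]
and \eqref{eq:blocks} follows.

Next we show that $\psi\lesssim1$. Let $R\ge27$. By \eqref{eq:jensen}, Lemma~\ref{lem:moments}$(a)$ and \eqref{eq:small} with $L'=\min(L,(Rh)^{1/3})$,
\begin{equation}\label{eq:smalltrees}
 \EE_\lambda\big[\Phi_h(T);\,|T|\le R^2h^2\big]\lesssim\ell^2h^{-8/3}(Rh)^{5/3}=R^{5/3}\,\frac{\ell^2}h .
\end{equation}
For the larger trees, \eqref{eq:spine} and \eqref{eq:blocks} give
\[
 \EE_\lambda\big[\Phi_h(T);\,|T|>R^2h^2\big]\le\sum_{j\ge0}\sum_{H\ge t_j}\lambda^{H-1}\,\EE_\lambda\frac{\xi_j}{\max(N_H,R^2h^2)}.
\]
Each term is at most a constant times $\lambda^{H/2}(H+Rh)^{-2}\,\EE_\lambda\xi_j$. This is clear if $H\le Rh$. If $H>Rh$, then at least $\lfloor H/7\rfloor$ of the first $H$ bushes lie outside blocks $j$ and $j+1$. We keep $\lfloor H/7\rfloor$ of them in the denominator. They are independent of $\xi_j$, and \eqref{eq:inverse} gives the stated bound. Since $\eta h\le1$, we have $\lambda^{t_j/2}(1+\eta h_j)\lesssim1$. With \eqref{eq:xi} we conclude that
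\begin{equation}\label{eq:largetrees}
 \EE_\lambda\big[\Phi_h(T);\,|T|>R^2h^2\big]\lesssim\psi\ell^2\sum_{j\ge0}\frac1{2^jh+Rh}\lesssim\psi\,\frac{\log R}R\,\frac{\ell^2}h .
\end{equation}
For $h>L^3$, the bound $\EE_\lambda\Phi_h(T)\lesssim\ell^2/h$ follows directly from \eqref{eq:jensen}. Together with \eqref{eq:smalltrees} and \eqref{eq:largetrees} this yields
\[
 \psi\le CR^{5/3}+C\,\frac{\log R}R\,\psi,
\]
with $C$ independent of $R$. As $\psi$ is finite, choosing $R$ large gives $\psi\lesssim1$.

Finally let $H\le L^3$ and $N_H\le L^7$. Lemma~\ref{lem:remove} gives $-\log\Pq(U_H\le0)\le\Gamma(0)$ for a block of length $H$, so the first claim follows from Lemma~\ref{lem:block}. For the tree $T^{(H)}$, Lemma~\ref{lem:remove} gives
\[
 \Eq e^{-\ell^2X^4}\le\Eq e^{-\ell Y}\le\Pq(Y=0)\sum_{k\ge0}2^{-k},
\]
that is, $\Psi(T^{(H)})\le\Phi_1(T^{(H)})+\log2$. For $h=1$ the sum in \eqref{eq:blocks} has $O(\ell)$ terms, each of mean $O(\ell^2)$. This proves the second claim.
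\end{proof}

\section{Typical number of parking functions: the general case}\label{sec:general}

We can now state the main result. Recall that $\delta=\frac mn-\frac12$ and that $\Lambda_{n,m}$ was defined in \eqref{eq:Lambda}.

\begin{theorem}\label{thm:main}
Let $G_n$ be a uniformly random rooted labelled tree of size $n$, or a uniformly random mapping $[n]\to[n]$. For every $\epsilon>0$ there are $C$ and $n_0$ such that, for all $n\ge n_0$ and all $m$ with $\frac n4\le m\le n$,
\[
 \PP\Big(n^me^{-C\Lambda_{n,m}}\le S(G_n,m)\le n^me^{-\Lambda_{n,m}/C}\Big)\ge1-\epsilon .
\]
\end{theorem}

Comparing with \eqref{eq:average} gives the following.

\begin{coroll}
For $m=\frac n2$, the ratio $S(G_n,m)/\EE S(G_n,m)$ is $\exp(-\Theta(\log^3n))$ in probability. For $m=\lfloor(\frac12+\delta)n\rfloor$ with $\delta\ne0$ and every $K>0$,
\[
 \lim_{\delta\to0}\ \liminf_{n\to\infty}\ \PP\big(p(G_n,m)\le(\bar p_{n,m})^K\big)=1 .
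\]
\end{coroll}

The rest of this section proves Theorem~\ref{thm:main}. We first need one more construction.

\subsection{The region $\delta>0$}

Here the largest bushes reject a positive proportion of their drivers. We cut them into pieces and apply Lemma~\ref{lem:thin} to every piece. This leaves a parking problem on a smaller tree. The quantity $\Theta$ below is the one by which Curien and H\'enard \cite{CH} characterize its subcritical phase. As we need uniform bounds, we give a direct argument.

\begin{lemma}\label{lem:super}
There is a constant $a_0>0$ with the following property. Let $3\le L_*<L<\infty$ and $0<\delta\le a_0L_*^{-2}$. Then there are laws $\tilde P_T$ such that a variable $\tilde X\ge0$ with conditional law $\tilde P_T$ given $T$ satisfies
\[
 1-\EE_\lambda\tilde X\gtrsim\frac1{L_*},\qquad\EE_\lambda\tilde X^2\lesssim L_*,\qquad\EE_\lambda\Ent(\tilde P_T|P_T)\lesssim\frac{\log^2L_*}{\eta\,L_*^6}.
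\]
\end{lemma}

\begin{proof}
Mark the nodes of $T$ independently with probability $1-z_*/z$. The \emph{skeleton} consists of the root and the paths from the marked nodes to the root. Deleting its edges splits $T$ into \emph{pieces}, one for each node of the skeleton. The subtrees of the children of a node form a Poisson process with intensity $\lambda\PP_\lambda$. By \eqref{eq:weights}, those without marks have intensity $\lambda_*\PP_{\lambda_*}$. Hence, given the marked skeleton, the pieces are independent with law $\PP_{\lambda_*}$. Comparing mean sizes shows that the expected number of pieces is $\eta_*/\eta$.

The variable $X$ results from parking on the skeleton, where the arrivals at a node are the value of $X$ for its piece. Replace the law of each of these values by the law $P^{L_*}$ that Lemma~\ref{lem:thin} provides for $\lambda_*$. Let $\tilde X$ be the new value at the root, $\tilde P_T$ its law given $T$, and $\tilde Y=(\tilde X-1)^+$. The expected entropy is at most the expected sum over the pieces, which is $O(\eta_*\eta^{-1}L_*^{-3}\log^2L_*)$, as claimed.

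Let $a_k$ be the $k$-th factorial moment of the new arrivals, averaged over the piece. By Lemma~\ref{lem:thin}, Lemma~\ref{lem:moments}$(a)$ and \eqref{eq:m2},
\[
 1-a_1\ge\mu_*+\frac c{L_*},\qquad\eta_*a_2\le\mu_*^2+2\delta\lesssim L_*^{-2},\qquad\eta_*a_3\lesssim1 .
\]
For small $a_0$ it follows that
\[
 \Theta=(1-a_1)^2-\eta_*a_2\gtrsim L_*^{-2}.
\]
The variable $\tilde X$ is the sum of the new arrivals at the root and an independent compound Poisson variable with factorial cumulants $u_k=\lambda\,\EE_\lambda[\ff{\tilde Y}k;\,T\text{ has a mark}]$. With probability $\lambda_*/\lambda$ there is no mark, and then $T$ is a single piece. So for $k=2,3$,
\[
 u_k+ku_{k-1}=\lambda\,\EE_\lambda\ff{\tilde X}k-\lambda_*a_k\le\EE_\lambda\ff{\tilde X}k-\lambda_*a_k .
\]
Expanding the factorial moments of $\tilde X$ turns these two inequalities into
\begin{align*}
 (1-a_1-u_1)^2&\ge\Theta,\\
 3u_2\,(1-a_1-u_1)&\le\eta_*a_3+3a_2u_1+3a_1u_1^2+u_1^3 .
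\end{align*}
By \eqref{eq:weights}, $u_1$ is a power series in $z-z_*$ without constant term. So it is continuous in $\lambda\in[\lambda_*,1)$ and vanishes at $\lambda_*$. The first inequality therefore forces $1-\EE_\lambda\tilde X=1-a_1-u_1\ge\sqrt\Theta$ for all these $\lambda$. In particular $u_1\le1-a_1-\sqrt\Theta\le\sqrt{\eta_*a_2}\lesssim L_*^{-1}$. The right-hand side of the second inequality is thus bounded, and $u_2\lesssim L_*$. Since also $a_2\lesssim L_*$, we get $\EE_\lambda\tilde X^2\lesssim L_*$.
\end{proof}

In the next two subsections $\rho=\frac mn$ and $n$ is large. A bound holds \emph{with high probability} if it holds with probability at least $1-\epsilon$ for any prescribed $\epsilon>0$, with constants that may now depend on $\epsilon$. By Lemma~\ref{lem:decomp} we may condition on $H_n=H$, with $H$ of order $\sqrt n$, and treat any given set of at most $\frac23H$ bushes as independent with law $\PP_1$. We shall use that a uniform permutation of $[H]$ has on average $1/h$ cycles of each length $h\le H$. Moreover, the number of its cycles with length in a given subset of $[H/2]$ has variance equal to its mean.

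\subsection{Lower bound for the cost}

Put $H_0=\lfloor\min(n,1/|\delta|)^{1/4}\rfloor$, and suppose first that $H_0$ is large. For a tree, \eqref{eq:constraints} and Proposition~\ref{prop:lower}$(b)$ give $\Psi(G_n)\ge c\log^3H_0$ with high probability. A mapping has, with high probability, at least $\lfloor\frac14\log H_0\rfloor$ cycles with length in $[\sqrt{H_0},H_0]$. Select this many. They contain $o(\sqrt n)$ bushes in total, and their costs add up. By Proposition~\ref{prop:lower}$(a)$ and the law of large numbers, again $\Psi(G_n)\ge c\log^3H_0$ with high probability. This accounts for the first term of $\Lambda_{n,m}$.

The second term is at most a constant times the first unless $n\delta^3\ge\log n$. Assume this, and let $\delta\le\delta_0$. For trees and mappings alike, \eqref{eq:constraints} implies $U_H\le0$. Apply Corollary~\ref{cor:sums}$(b)$ to each half of the bushes, and add up the means and the variances. With high probability \eqref{eq:single} then gives
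\[
 \Psi(G_n)\ge c\,\frac{(\delta^2n)^2}{\delta n/\log^2(1/\delta)}=c\,n\delta^3\log^2\frac1\delta .
\]
For $\delta>\delta_0$, monotonicity gives $\Psi(G_n)\ge cn$. So in all cases $\Psi(G_n)\ge c\Lambda_{n,m}-C$ with high probability, and by Lemma~\ref{lem:fixed} the same is true of $-\log p(G_n,m)$.

To remove the additive constant, it suffices to note that $-\log p(G_n,m)\ge c$ with high probability. In a tree, parking fails if two drivers prefer the root. A mapping has with high probability a cycle of length at most $K=K(\epsilon)$, and parking fails if $K+1$ drivers prefer a given node of this cycle. As $m\ge\frac n4$, both events have probability bounded away from zero. This proves the upper bound on $S(G_n,m)$.

\subsection{Upper bound for the cost}

The proportion of leaves in $G_n$ tends to $1/e>\frac14$ in probability. By Lemma~\ref{lem:fixed} it thus suffices to show that $\Psi(G_n)\le C\Lambda_{n,m}$ with high probability.

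Split $[H]$ into two halves. For a tree, require $U_I\le0$ for all initial segments $I$ of each half. For a mapping, cut the cycle that meets both halves, if there is one, into two intervals, and require $U_I\le0$ for these and for all other cycles. These requirements imply \eqref{eq:constraints}, and the costs of the two halves add up. So we consider one half, with independent bushes.

Let $A$ be large and $a\in(0,a_0]$ be small. Both will be fixed below, $A$ first. Put
\[
 t=\begin{cases}|\delta|^{-3/2}, & \text{for $\delta\le0$},\\ (a/\delta)^{3/2}, & \text{for $\delta>0$},\end{cases}
 \qquad H_1=\min(H,At),
\]
with $t=\infty$ for $\delta=0$. If $\delta>0$ and $t<27$, then $\Lambda_{n,m}\ge cn\ge c\Psi(G_n)$ and we are done. So we exclude this case. Call one of our intervals \emph{long} if $|I|>At$, and \emph{short} otherwise. By Harris' inequality, the cost of all constraints is at most the cost of the long ones plus the cost of the short ones. For a mapping, Markov's inequality shows, uniformly in $A$ and $a$, that
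\begin{equation}\label{eq:cycles}
 \sum_{I\text{ long}}\frac1{|I|}=O_{\PP}\Big(\frac1{At}\Big),\quad\sum_{I\text{ short}}1=O_{\PP}(\log H_1),\quad\sum_{I\text{ short}}|I|=O_{\PP}(H_1).
\end{equation}
We fix cycle lengths that satisfy these bounds.

\emph{Long intervals.} There are none unless $H>At$. By \eqref{eq:couple} we may give the bushes the law $\PP_\lambda$ with $\eta=\epsilon/H$. For $\delta<0$ put $\tilde P_T=P_T$, and for $\delta>0$ take the laws of Lemma~\ref{lem:super} with $L_*=t^{1/3}$. Give each $X_i$ the law $\tilde P_{B_i}$. By Lemma~\ref{lem:moments}$(b)$ or Lemma~\ref{lem:super}, after averaging over the bushes the variables $X_i-1$ have mean at most $-ct^{-1/3}$ and variance at most $Ct^{1/3}$, with absolute constants.

For a mapping, Chebyshev's inequality and \eqref{eq:cycles} show that some long constraint fails with probability $O(1/A)$. For a tree the same bound follows from Doob's maximal inequality for the reverse martingale $U_h/h$, $h>At$. We fix $A$ so large that, with high probability, the conditional probability of all long constraints given the bushes is at least $\frac12$. By \eqref{eq:entropy} their cost is then at most
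\[
 2+2\sum_i\Ent(\tilde P_{B_i}|P_{B_i}).
\]
The sum vanishes for $\delta<0$. For $\delta>0$ its mean is $O(H\eta^{-1}t^{-2}\log^2t)$, which is at most $Cn\delta^3\log^2(1/\delta)$ once $a$ is fixed.

\emph{Short intervals.} They involve at most $CH_1$ bushes. Put $L^3=A'H_1$, where $A'$ is large and depends only on $\epsilon$. By \eqref{eq:couple} we may give these bushes the law $\PP_\lambda$ for this new value of $L$. By Markov's inequality their total size is at most $L^7$ with high probability. For $\delta\le0$ we replace $\delta$ by $0$, which can only increase the cost. For $\delta>0$ we have $\delta L^2\le(AA')^{2/3}a$, and we now fix $a$ so that this is at most $c_0$.

Proposition~\ref{prop:upper} then applies. For a tree we use its second bound. For a mapping we use its first bound for each of the $O(\log H_1)$ short intervals. In both cases the cost of the short constraints is, with high probability, at most
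\[
 C\log^3L\le C'\log^3\min\big(n,\tfrac1{|\delta|}\big).
\]
Adding the two contributions completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion}\label{sec:conclusion}

We have determined the order of $-\log p(G,m)$ for a typical tree or mapping below, at and above the phase change. The following questions are not settled by our arguments.

\begin{enumerate}
\item Theorem~\ref{thm:main} does not identify constants. Does $-\log p(G_n,\lfloor n/2\rfloor)/\log^3n$ converge in probability? If so, is the limit the same for trees and mappings, as is the case for the averages?
\item For $m=n$ the theorem only says that $p(G_n,n)$ is exponentially small. The limit law of $\log S(G_n,n)$, which would fully answer Problem~7 of \cite{BP}, remains open.
\item At $m=\frac n2$ the average number of parking functions is carried by exceptional trees. How rare are they, and what is the order of the higher moments of $p(G_n,m)$?
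\item The Poisson offspring law enters through \eqref{eq:spine} and \eqref{eq:gf}. We expect the same logarithmic factors for other simply generated tree families with light-tailed degrees, at the critical density found in \cite{CH}.
\end{enumerate}

\end{document}
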